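\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\mathcal{P}}
\newcommand{\Bext}{\widehat{\mathcal{B}^{\frac12}}}
\newcommand{\CP}{\mathcal{C_P}(S_{0,\infty})}

\title[Rough isometries of the asymptotic pants complex]{On the rough isometries of the asymptotic pants complex of an infinite surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Funar and Nguyen identified the automorphism group of the asymptotic pants complex of the Cantor tree surface with an asymptotic mapping class group. We show that this rigidity survives additive errors, on every orientable surface of infinite type. A map between components of pants graphs which is coarsely onto and preserves distances up to an additive constant is uniformly close to a unique mapping class. In contrast with the finite type case, the statement is false for quasi-isometries, and even for $2$-bi-Lipschitz bijections.
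\end{abstract}

\maketitle

\noindent\textbf{2020 MSC classification: 57K20, 20F65, 51F30}

\section{Definitions and statements}

\subsection{Motivation}
Margalit \cite{Mar} proved that the automorphisms of the pants graph of a surface of finite type come from homeomorphisms, and Aramayona \cite{A} obtained the corresponding result for simplicial embeddings. In infinite type the pants graph is disconnected, and one works with a single component. Following the planar case treated by Fossas and Nguyen \cite{FoN}, Funar and Nguyen \cite{FN} considered the complex $\CP$ attached in \cite{FK} to the sphere minus a Cantor set. They showed that its automorphism group is the asymptotic mapping class group $\Bext$. Branman \cite[Theorems 3.11 and 3.12]{Br} then proved, for all orientable surfaces of infinite type, that isomorphisms between components are induced by homeomorphisms, and simplicial embeddings by embeddings of surfaces.

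All these theorems concern maps which preserve edges. In finite type much more is true: by a theorem of Bowditch \cite{Bo}, outside finitely many cases every quasi-isometry of the pants graph is close to a mapping class (see also \cite{MS} for punctured spheres). It is natural to ask whether $\CP$ is quasi-isometrically rigid as well. The method used in finite type rests on flats of maximal dimension, and it does not apply here because the components contain flats of every dimension \cite{TZ,Br}.

We show that the answer is negative, but that rigidity does hold when the multiplicative constant equals $1$, however large the additive constant is. This is the kind of stability that Hyers and Ulam \cite{HU} established for the isometries of Hilbert space.

\subsection{Asymptotic pants graphs}
Throughout, $S$ and $S'$ are connected orientable surfaces of infinite type without boundary. A \emph{curve} is an isotopy class of simple closed curves bounding neither a disc nor a once-punctured disc. Two curves \emph{cross} if their intersection number is positive. A \emph{multicurve} is a set of curves no two of which cross. A \emph{pants decomposition} is a locally finite multicurve whose complementary components are thrice-punctured spheres.

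\emph{Subsurfaces} are taken up to isotopy, and are connected, of finite type, bounded by curves and of positive complexity. Here the complexity is the number of non-peripheral curves in a pants decomposition. The non-peripheral curves of a subsurface are its \emph{interior} curves. A subsurface is \emph{elementary} if it has complexity one. Its interior curves then cross pairwise, and they form a Farey graph in which edges correspond to minimal intersection.

If $c$ belongs to a pants decomposition $P$, then $P\setminus\{c\}$ cuts out an elementary subsurface $Y(P,c)$ containing $c$. A \emph{move} replaces $c$ by one of its neighbours in the Farey graph of $Y(P,c)$. The pants graph has the pants decompositions as vertices and the moves as edges.

\begin{definition}
An \emph{asymptotic pants graph} of $S$ is a connected component $X$ of its pants graph. Its vertices are the pants decompositions which differ from a given one in finitely many curves. We identify $X$ with its vertex set, endowed with the graph metric $d$.
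\end{definition}

The $1$-skeleton of $\CP$ is the component of the standard decomposition of the sphere minus a Cantor set.

\begin{definition}
A map $\phi:X\to X'$ is a \emph{$C$-isometry} if $|d(\phi P,\phi Q)-d(P,Q)|\le C$ for all $P,Q\in X$ and every vertex of $X'$ is within $C$ of the image. A \emph{rough isometry} is a map which is a $C$-isometry for some $C\geq0$.
\end{definition}

\subsection{The main result}

\begin{theorem}\label{main}
Let $X$ and $X'$ be asymptotic pants graphs of $S$ and $S'$, and let $\phi:X\to X'$ be a $C$-isometry. There is a homeomorphism $f:S\to S'$, unique up to isotopy, such that $f(X)=X'$ and $\phi$ is at bounded distance from $f$. Moreover, for every $P\in X$,
\[ d(\phi P,fP)\le\Delta(C)\qquad\text{and}\qquad |fP\setminus\phi P|\le\kappa C,\]
where $\Delta(C)$ depends only on $C$ and $\kappa$ is a universal constant.
\end{theorem}

For $C=0$ we get $\phi=f$, which is the theorem on isomorphisms of \cite{FN} and \cite{Br}. The linear order of the second bound is optimal, as one sees by displacing a single vertex. The mapping classes which preserve $\CP$ form the group $\Bext$ of \cite{FN}, so we obtain:

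\begin{corollary}
The group of rough isometries of $\CP$, modulo bounded distance, is isomorphic to $\Bext$.
\end{corollary}

The analogue of Bowditch's theorem fails on every surface of infinite type.

\begin{theorem}\label{flex}
Every asymptotic pants graph has a $2$-bi-Lipschitz involution which is not at bounded distance from any automorphism. Furthermore, there are two asymptotic pants graphs which are $2$-bi-Lipschitz equivalent but not roughly isometric.
\end{theorem}

We do not know what happens for quasi-isometries with multiplicative constant strictly between $1$ and $2$.

Section \ref{prelim} collects the tools. In section \ref{chains} we study geodesics of Farey graphs which turn sharply at each vertex, and show that paths of nearly the same length must follow them. For these geodesics this is a quantitative form of the convexity theorems of \cite{APS,TZ}; our proof does not use them. In section \ref{pivots} we twist such a geodesic around its first curve, and prove that the images under $\phi$ also twist around a fixed curve. Separating points by large projections is an idea that appears, in asymptotic cones, in \cite{BKMM}. In section \ref{finite} we deduce that $\phi$ induces quasi-isometries between pants graphs of finite type, to which Bowditch's theorem applies. We assemble the resulting homeomorphisms along an exhaustion, as in \cite{FN,BDR}, and then prove the uniform bounds. The same section contains the proof of Theorem \ref{flex}.

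\section{Preliminaries}\label{prelim}

\subsection{Strata and clusters}
For a finite multicurve $\mu$, let $X_\mu$ be the set of vertices of $X$ containing $\mu$. It is non-empty and connected. For a curve $a$ put $\delta_a(P)=d(P,X_a)$. At most $\delta_a(P)$ curves of $P$ cross $a$. For subsets of $X$ we write $\mathcal A\prec\mathcal B$ if $\mathcal A$ lies in a bounded neighbourhood of $\mathcal B$, and $\mathcal A\approx\mathcal B$ if also $\mathcal B\prec\mathcal A$.

Two curves of $P$ are \emph{adjacent} if they bound a common pair of pants. This makes $P$ a connected graph of valence at most $4$, in which we measure distances between curves of $P$. A path of length $\ell$ starting at $P$ removes at most $\ell$ curves of $P$. The connected components of this set of curves are the \emph{clusters} of the path. Each cluster spans a subsurface, each move takes place in one of these subsurfaces, and moves belonging to different clusters commute. In particular the moves of any chosen set of clusters can be performed first. Likewise, two paths from $P$ whose clusters are disjoint and non-adjacent can be performed one after the other.

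\subsection{Projections}
A multicurve \emph{cuts} a subsurface $Z$ if it cannot be isotoped off $Z$. If $\mu$ and $\nu$ cut $Z$, then $d_Z(\mu,\nu)$ is the diameter of the union of their projections to the curve graph of $Z$. If they cross a curve $a$, then $d_a(\mu,\nu)$ is defined in the same way with the annulus around $a$. A pants decomposition cuts every subsurface, and it crosses $a$ unless it contains $a$. We denote by $T_a$ the Dehn twist along $a$.

We use the following standard facts, in which $m$ is a positive integer independent of the surface. Each of them involves only a subsurface of finite type.

\begin{enumerate}
\item[(P1)] \cite[\S2]{MM2} The projection distances between two curves are bounded in terms of their intersection number. Those between equal or neighbouring vertices of $X$ are at most $m$, whenever defined.
\item[(P2)] \cite{MM1,MM2} If $b$ crosses $a$, then $d_a(b,T_a^nb)\ge|n|-m$. If $\tau$ is the product of the twists along a finite multicurve containing $a$, and $U,V$ cross $a$, then $d_a(V,\tau^nU)\to\infty$ as $|n|\to\infty$. A pseudo-Anosov map of $Z$ has unbounded orbits in the curve graph of $Z$.
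\item[(P3)] \cite{Be} If $a$ and $b$ cross, and $\mu$ is a multicurve crossing both, then $\min\{d_a(\mu,b),d_b(\mu,a)\}\le m$. The uniformity of the constant is due to Leininger, see \cite{Man}.
\item[(P4)] Let $R$ be a pants decomposition and $\mu$ a multicurve of a surface $\Sigma$ of finite type. Suppose that $d_Z(R,\mu)\le k$ for all subsurfaces $Z\subseteq\Sigma$ cut by $\mu$. Then, in the pants graph $\PG(\Sigma)$, the distance from $R$ to the decompositions containing $\mu$ is bounded in terms of $k$ and the complexity of $\Sigma$. This is the distance formula \cite[Theorem 6.12 and \S8]{MM2}, applied after completing $\mu$ by projections of $R$ as in \cite[\S3]{BKMM}.
\end{enumerate}

\begin{lemma}\label{span}
Let $a_1,\dots,a_k$ be curves, and let $\mu$ be a finite multicurve such that every curve crossing $\mu$ crosses some $a_i$. Then $P$ is joined to $X_\mu$ by a path which removes from $P$ only curves crossing $\mu$. Its length is bounded in terms of $k$, the numbers $\delta_{a_i}(P)$ and the intersection numbers of the $a_i$ with the curves of $\mu$.
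\end{lemma}

\begin{proof}
At most $\sum_i\delta_{a_i}(P)$ curves of $P$ cross $\mu$, so they span subsurfaces of bounded total complexity. If $\mu$ cuts $Z$, then some curve in $Z$ crosses $\mu$, so some $a_i$ cuts $Z$. Hence $d_Z(P,\mu)$ is bounded by (P1), and we apply (P4).
\end{proof}

\subsection{Twisting paths}
A path \emph{visits} a curve $a$ if one of its vertices contains $a$. We can then \emph{bend} the path at that vertex, by applying a power of $T_a$ to the part which follows it, or to the part which precedes it. The result is a path of the same length.

A path visits a finite multicurve $\Gamma$ if it visits each curve of $\Gamma$, possibly at different times. Let $\sigma_\Gamma(U)$ be the least length of a path from $U$ which visits $\Gamma$. Clearly $\sigma_{\{a\}}=\delta_a$ and
\begin{equation}\label{tour}
|\Gamma\setminus U|\le\sigma_\Gamma(U),\qquad
\max_{a\in\Gamma}\delta_a\le\sigma_\Gamma\le2\sum_{a\in\Gamma}\delta_a,\qquad
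\sigma_{\Gamma_1\cup\Gamma_2}\le2\sigma_{\Gamma_1}+\sigma_{\Gamma_2}.
\end{equation}

\begin{lemma}\label{twist}
Let $\tau$ be the product of the twists along $\Gamma$, and let $U,V\in X$.
\begin{enumerate}
\item If a path from $V$ to $U$ visits $\Gamma$, then for every $n\in\Z$ some path of the same length from $V$ to $\tau^nU$ visits $\Gamma$.
\item For $|n|$ large, every geodesic from $V$ to $\tau^nU$ visits $\Gamma$, and $\sigma_\Gamma(U)\le d(U,\tau^nU)\le2\sigma_\Gamma(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), bend once along each curve of $\Gamma$; the twists commute and fix these curves. It follows that $d(V,\tau^nU)$ is bounded and that $d(U,\tau^nU)\le 2\sigma_\Gamma(U)$. A path of length $\ell\ge1$ which does not visit $a$ has endpoints at $d_a$-distance at most $m\ell$. Thus the rest of (2) follows from (P2).
\end{proof}

\subsection{Full subsurfaces}
If $R$ is a pants decomposition of a subsurface $\Sigma$, we call $X(R)=X_{R\cup\partial\Sigma}$ a \emph{fibre} of $\Sigma$. All fibres of $\Sigma$ are at finite Hausdorff distance from each other, and $X^\Sigma$ denotes any of them.

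We say that $\Sigma$ is \emph{full} if no component of $S\setminus\Sigma$ is an annulus or a thrice-punctured sphere. Adding such components to an arbitrary $\Sigma$ gives a full subsurface $\widehat\Sigma$, with $X^{\widehat\Sigma}\approx X^\Sigma$. In particular full subsurfaces exhaust $S$.

\begin{lemma}\label{full}
\begin{enumerate}
\item If $X_a\prec X_b$, then $a=b$.
\item If $\Sigma$ is full, then $X^\Sigma\prec X_a$ if and only if $a$ can be isotoped into $\Sigma$. Hence $X^\Sigma\prec X^{\Sigma_1}$ if and only if $\Sigma_1\subseteq\Sigma$.
\item If $a_1,\dots,a_k$ fill a subsurface $\Sigma$ and $\mathcal A\prec X_{a_i}$ for all $i$, then $\mathcal A\prec X^\Sigma$.
\item Every full subsurface $\Sigma$ contains a full elementary subsurface. If $\Sigma$ is not elementary, it is filled by two overlapping full elementary subsurfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
If a subsurface $Z$ is cut by a curve $b$ but not by $\mu$, then $X_\mu$ has unbounded projection to $Z$ by (P2), so $X_\mu\not\prec X_b$ by (P1). Such a $Z$ exists when $\mu=\{a\}$ and $b\neq a$. It also exists when $\mu=R\cup\partial\Sigma$, the subsurface $\Sigma$ is full and $b$ cannot be isotoped into $\Sigma$. This gives (1) and the non-trivial implication in (2). Assertion (3) is Lemma \ref{span} with $\mu=R\cup\partial\Sigma$.

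For (4), we may assume that $\Sigma$ is not elementary. If it has positive genus, take a one-holed torus in it. Otherwise take the four-holed sphere bounded by three holes of $\Sigma$ and by a curve enclosing the other holes, among which we include a component of $\partial\Sigma$. Each complementary component then contains a component of $S\setminus\Sigma$, so this subsurface is full. Its image under a high power of a pseudo-Anosov map of $\Sigma$ is a suitable second subsurface.
\end{proof}

\section{Chains in the pants graph}\label{chains}

\subsection{Regular moves}
Put $M=10m$.

\begin{definition}
A \emph{chain} in an elementary subsurface $Y$ is a path $c_0,c_1,\dots$ in its Farey graph such that $c_{j+1}=T_{c_j}^{n_j}c_{j-1}$ with $|n_j|\ge M$. The $n_j$ are its \emph{coefficients}. An infinite chain is \emph{periodic} if all its coefficients equal $M$.
\end{definition}

A finite chain read backwards is a chain. If $P\in X_{c_0\cup\partial Y}$, we write $P_j$ for the vertex obtained from $P$ by replacing $c_0$ with $c_j$.

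For $i<j$ the curves $c_i$ and $c_j$ cross, and
\begin{equation}\label{order}
d_{c_j}(c_i,c_{j-1})\le m,\qquad d_{c_i}(c_j,c_{i+1})\le m .
\end{equation}
Indeed, by induction on $j-i$ and (P2) we have $d_{c_{j-1}}(c_i,c_j)\ge8m$ when $i\le j-2$. So $c_i\ne c_j$, and (P3) gives the first inequality. The second is symmetric.

Now let $Y_1,\dots,Y_k$ be elementary subsurfaces with disjoint interiors, and let $c^i_0,\dots,c^i_L$ be a chain in $Y_i$. For $w\ge0$, we call this family \emph{$w$-steep} if either $k=1$, or all coefficients exceed $m(kL+w+5)$ in absolute value. A move is \emph{regular} if it replaces some $c^i_{j-1}$ by $c^i_j$. Both ends of such a move contain $\partial Y_i$.

\begin{lemma}\label{regular}
Suppose that the family is $w$-steep. Let $\alpha$ be a path of length at most $kL+w$ from a vertex containing all $c^i_0$ to a vertex containing all $c^i_L$. Then $\alpha$ has length at least $kL$, at most $5w$ of its moves are not regular, and it has at least $L-4w$ regular moves in each $Y_i$.
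\end{lemma}

\begin{proof}
We omit the upper index when dealing with a single chain. Say that $c_j$, with $0<j<L$, is \emph{skipped} if $\alpha$ reaches some $c_{j'}$ with $j'>j$ before it has visited $c_j$. By \eqref{order}, along this initial part of $\alpha$ the function $d_{c_j}(\cdot,c_{j-1})$ goes from at most $2m$ to at least $|n_j|-3m$, by steps of size at most $m$. For $k>1$ this is impossible, so no curve is skipped.

For $k=1$, say that a vertex $P$ is \emph{inside} $c_j$ if $c_j\notin P$ and both $d_{c_j}(P,c_{j-1})$ and $d_{c_j}(P,c_{j+1})$ exceed $2m$. If $c_j$ is skipped, then at least two vertices of $\alpha$ are inside $c_j$. By \eqref{order} such a vertex contains no curve of the chain, and by (P3) it is not inside any other curve of the chain.

For each $c^i_j$ with $j\ge1$ which is not skipped, call the move at which it first appears \emph{principal}. Let $J$ be the number of skipped curves and $e$ the number of non-principal moves. The length of $\alpha$ is $kL-J+e$. Moves which arrive at inside vertices are not principal, so $e\ge2J$. Hence the length is at least $kL$, and $J\le w$, $e\le2w$.

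Consider the principal move creating $c_j$, and suppose that $c_{j-1}$ is not skipped. Then $c_{j-1}$ appears earlier, and the first move which removes it comes no later than our move. Suppose that this removal is principal. It creates a curve crossing $c_{j-1}$, hence a curve $c_{j'}$ of the same chain. We cannot have $j'<j-1$, because $c_{j'}$ is not skipped, nor $j'>j$, because $c_j$ is not skipped. So $j'=j$ and our move is regular.

Thus every principal move which is not regular can be charged to a skipped curve or to a non-principal move, and no charge is repeated. There are therefore at most $J+e\le3w$ of them, and the lemma follows.
\end{proof}

In particular $d(P_i,P_j)=|i-j|$ along any chain.

\subsection{Paths which are almost geodesic}

\begin{lemma}\label{thin}
In the situation of Lemma \ref{regular}, suppose that the first vertex $A$ of $\alpha$ contains every $\partial Y_i$.
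\begin{enumerate}
\item Every vertex of $\alpha$ is within $25w$ of a finite set which depends only on $A$, $w$ and the chains.
\item If $k=1$, every vertex of $\alpha$ is within $25w+m(30w+1)$ of one of $A_0,\dots,A_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a vertex of $\alpha$. We shorten the part of $\alpha$ from $A$ to $V$, keeping $V$ fixed. Say that a non-regular move \emph{touches} $Y_i$ if it removes or creates an interior or boundary curve of $Y_i$. A move touches at most four of the $Y_i$.

The moves touching $Y_i$ divide the regular moves in $Y_i$ into blocks. The moves of one block form a run $c_j\to c_{j+1}\to\cdots$ and commute with the moves lying between them, so we can perform them consecutively. We bring the block which precedes all moves touching $Y_i$ to the start, and discard it by changing the first vertex.

Two consecutive moves $c_{j-1}\to c_j\to c_{j+1}$ send a vertex to its image under $T_{c_j}^{n_j}$. So we can delete them, provided that we apply this twist to everything which precedes them. The twist fixes the other chains and does not change which moves touch which subsurfaces. Treating one $Y_i$ at a time, and its blocks in chronological order, we reduce each remaining block to at most one move.

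There are at most $20w$ such blocks in all, so the final path has length at most $25w$. Its first vertex $H$ is obtained from $A$ by replacing each $c^i_0$ with some $c^i_j$, and applying at most $kL+w$ twists taken from a fixed finite set. This proves (1).

If $k=1$, then $H$ agrees with $A$ outside $Y=Y_1$. Also $V$ is within $5w$ of a vertex containing some $c_j$. By (P1) we have $d_Y(H,A_j)\le m(30w+1)$. The curve graph of $Y$ is its Farey graph, so this also bounds $d(H,A_j)$.
\end{proof}

\begin{lemma}\label{gate}
For all $s\in\N$ and $\rho\ge0$, the following holds when $L$ is large enough in terms of $s$ and $\rho$. If $(P_j)$ is given by a periodic chain and $d(B,P_L)\le\rho$, then $d(P_s,B)\le d(P_0,B)-s$.
\end{lemma}

\begin{proof}
The mapping class $g=T_{c_2}^MT_{c_1}^M$ is supported in $Y$. It sends $c_0$ to $c_2$ and $c_1$ to $c_3$, and hence $c_j$ to $c_{j+2}$ for all $j$.

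A geodesic $\alpha$ from $P_0$ to $B$ has length at least $L-\rho$, and it extends to a path of length at most $L+2\rho$ ending at $P_L$. By Lemma \ref{regular}, at most $10\rho$ of its moves are not regular. So for large $L$ it contains $s'$ consecutive regular moves, where $s'\in\{s,s+1\}$ is even. Delete them and apply $g^{s'/2}$ to the preceding part of $\alpha$. We get a path from $P_{s'}$ to $B$ of length $d(P_0,B)-s'$, and $d(P_s,P_{s'})=s'-s$.
\end{proof}

\section{The action of a rough isometry on twists}\label{pivots}

Let $\phi:X\to X'$ be a $C$-isometry. After multiplying $C$ by $3$, we can choose a $C$-isometry $\psi:X'\to X$ such that $\psi\phi$ and $\phi\psi$ move every vertex by at most $C$. The roles of $\phi$ and $\psi$ are then symmetric. We put $D=1608\,C$. The constants implied by $O(\cdot)$ depend only on $C$.

\subsection{Two estimates}
The first estimate says that the image of a chain cannot move far away from a multicurve and then come back to it.

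\begin{lemma}\label{return}
Take a $(w+4C)$-steep family of chains. Let $A$ contain all $c^i_0$ and $\partial Y_i$, and let $B$ be obtained from $A$ by replacing each $c^i_0$ with $c^i_L$. Suppose that a path of length at most $kL+w$ from $\phi A$ to $\phi B$ is divided by a vertex $U$ into two parts, each of which visits the multicurve $\Gamma$. Then $\sigma_\Gamma(U)\le201(w+C)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the product of the twists along $\Gamma$. By Lemma \ref{twist}(1), every $\tau^nU$ lies on a path of length at most $kL+w$ from $\phi A$ to $\phi B$. So $\psi(\tau^nU)$ lies on a path of length at most $kL+w+4C$ from $A$ to $B$. By Lemma \ref{thin}(1), infinitely many of these vertices are within $50(w+4C)$ of each other. Hence $d(U,\tau^nU)\le50w+201C$ for arbitrarily large $n$, and Lemma \ref{twist}(2) applies.
\end{proof}

The second says that once the image of a periodic chain has left a multicurve, it escapes at a controlled rate.

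\begin{lemma}\label{growth}
For all $s$ and $\rho$ there is $L(s,\rho)>s$, depending only on $s,\rho$ and $C$, with the following property. Let $(P_t)$ be given by a periodic chain, and put $U_t=\phi P_t$. If a geodesic from $U_0$ to $U_s$ visits $\Gamma$ and $\sigma_\Gamma(U_s)>D$, then $\sigma_\Gamma(U_L)>\rho$ for all $L\ge L(s,\rho)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_\Gamma(U_L)\le\rho$, and put $V=\tau^nU_L$ with $n$ large and $\tau$ as above. Lemma \ref{twist} gives $d(V,U_L)\le2\rho$ and $d(U_0,V)\le L+2C$. Thus $d(\psi V,P_L)\le2\rho+2C$ and $d(P_0,\psi V)\le L+4C$. If $L$ is large enough, Lemma \ref{gate} yields $d(P_s,\psi V)\le L-s+4C$, whence $d(U_s,V)\le L-s+6C$.

A geodesic from $U_s$ to $V$ visits $\Gamma$, by Lemma \ref{twist}(2). Bending it back, we obtain a path from $U_s$ to $U_L$ of the same length which visits $\Gamma$. Lemma \ref{return} with $w=7C$ now gives $\sigma_\Gamma(U_s)\le D$, a contradiction.
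\end{proof}

\subsection{Stars and their pivots}
Fix a non-principal ultrafilter on $\N$, to which the words ``almost all'' refer. A sequence with values in a finite set is constant for almost all $n$, and we use this without comment.

A bounded sequence of vertices $(V^n)$ \emph{winds around} a curve $a$ if, for a fixed curve $b$ crossing $a$ and for each $r$, we have $a\notin V^n$ and $d_a(b,V^n)>r$ for almost all $n$. The following properties are consequences of (P1) and (P3).

\begin{enumerate}
\item[(W1)] Suppose that $V^n$ and $W^n$ are joined, for almost all $n$, by paths of bounded length which do not visit $a$. If $(V^n)$ winds around $a$, then so does $(W^n)$. In particular, geodesics from a fixed vertex to $V^n$ then visit $a$ for almost all $n$.
\item[(W2)] If $(V^n)$ winds around $a$ and $b\in V^n$ for almost all $n$, then $b$ does not cross $a$.
\item[(W3)] The curves around which $(V^n)$ winds form a multicurve. It has at most $\sup_n d(Q,V^n)$ elements for any vertex $Q$, since each of them is removed by a move of a geodesic from $Q$ to $V^n$.
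\end{enumerate}

Let $(c_t)_{t\ge0}$ be a periodic chain in $Y$ with $c_0=c$. The periodic chains $(T_c^nc_t)_{t\geq 0}$, for $n\in\N$, are the \emph{legs} of a \emph{star} with \emph{centre} $c$. Two legs whose indices differ by at least $M$ form together a chain. Given a \emph{base} $P\in X_{c\cup\partial Y}$, we put $P^n_t=T_c^nP_t$ and $U^n_t=\phi(P^n_t)$.

\begin{definition}
A curve $a$ of $S'$ is a \emph{pivot} of the star if for every $r$ there is $t$ such that
\begin{equation}\label{pivot}
(U^n_t)_n\text{ winds around }a,\quad\text{and}\quad\delta_a(U^n_t)>r\text{ for almost all }n.
\end{equation}
\end{definition}

This notion does not depend on the base. Indeed, two bases are joined by moves outside $Y$, so changing the base displaces all the $U^n_t$ by a bounded amount, and (W1) applies for large $r$.

\begin{proposition}\label{exist}
There is a function $t(r)\geq1$, depending only on $C$, such that for every star and every base some pivot satisfies \eqref{pivot} with $t=t(r)$ for all $r$.
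\end{proposition}

\begin{proof}
Fix $s$, and let $\Gamma$ be the multicurve around which $(U^n_s)$ winds. By (W1) we have $\sigma_\Gamma(U^n_s)\le s+C$ for almost all $n$. Let $\sigma$ be the almost constant value of $\sigma_\Gamma(U^n_s)$. The first two steps show that
\begin{equation}\label{linear}
s=O(\sigma+1).
\end{equation}

\emph{Step 1: removing the twists.}
Consider the following data, given for almost all $n$: a vertex $Q$ independent of $n$; paths $\beta_n$ of length at most $\sigma$ which start at $U^n_s$, visit $\Gamma$ and end at some vertices $B^n$; and geodesics $\alpha_n$ from $Q$ to $B^n$, of constant length $\ell$. Choose such data with $\ell$ minimal. The choice $Q=\phi P$ shows that $\ell\le s+C+\sigma$.

We claim that no curve of $Q$ is removed by almost all $\alpha_n$. Otherwise its cluster stays in a finite subset of $Q$, and we can reorder $\alpha_n$ so that its first move removes a fixed curve $a$. The Farey neighbours of $a$ form at most two orbits under $T_a$. So the second vertex of $\alpha_n$ is $T_a^{j_n}Q'$, with $Q'$ fixed. By minimality $j_n$ is not almost constant, and hence these vertices wind around $a$.

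If $\alpha_n$ visited $a$ again, we could apply $T_a^{-j_n}$ to the part before that visit. The second vertex would become $Q'$, contradicting minimality. So $(B^n)$ winds around $a$. It follows that $\beta_n$ visits $a$: otherwise $a\in\Gamma$ by (W1), whereas $\beta_n$ visits $\Gamma$.

Apply $T_a^{-j_n}$ to the part of $\beta_n$ after its first visit to $a$. The new path still visits $\Gamma$. Indeed, the curves of $\Gamma$ which do not cross $a$ are fixed by $T_a$, and those which cross $a$ are visited before $a$, by (W1) and (W2). The new endpoint $T_a^{-j_n}B^n$ is at distance $\ell-1$ from $Q'$. This contradicts minimality and proves the claim.

\emph{Step 2: combining two legs.}
By the claim, we can choose $n$ and then $n'\ge n+M$ so that the clusters of $\alpha_n$ are at distance more than $\ell+1$ from those of $\alpha_{n'}$. Let $G$ be the result of performing both paths from $Q$. Then $d(Q,G)\ge\ell$. For on a shorter path from $Q$ to $G$, the clusters which meet $Q\setminus B^n$ would miss $Q\setminus B^{n'}$, and their moves would lead from $Q$ to $B^n$ in fewer than $\ell$ steps.

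Both $Q$ and $G$ are within $\ell$ of $B^n$ and of $B^{n'}$. Hence $\psi Q$ and $\psi G$ are within $s+2\sigma+3C$ of both $P^n_s$ and $P^{n'}_s$, which are the ends of a chain of length $2s$. By Lemma \ref{thin}(2), each of them is within $O(\sigma+1)$ of this chain, and therefore of its midpoint $P$. Thus $\ell=O(\sigma+1)$. On the other hand
\[2s-C\le d(U^n_s,U^{n'}_s)\le2\ell+2\sigma,\]
and \eqref{linear} follows.

\emph{Step 3: selecting a curve.}
By \eqref{linear} we can fix $s$, depending only on $C$, so that $\sigma>3D$. Put $\rho=2(s+C)D$ and $L=L(s,\rho)$. Choose geodesics from $U^n_s$ to $U^n_L$. Let $\Gamma_1$ consist of the curves of $\Gamma$ which almost all of them visit, and put $\Gamma_2=\Gamma\setminus\Gamma_1$. The following statements hold for almost all $n$.

By (W1) and Lemma \ref{return} we have $\sigma_{\Gamma_1}(U^n_s)\le D$, so $\sigma_{\Gamma_2}(U^n_s)>D$ by \eqref{tour}. Lemma \ref{growth} gives $\sigma_{\Gamma_2}(U^n_L)>\rho$. Since $|\Gamma_2|\le s+C$, some $a\in\Gamma_2$ satisfies $\delta_a(U^n_L)>D$. Also $(U^n_L)$ winds around $a$, by (W1).

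Finally let $t=t(r)=L(L,r)$. By Lemma \ref{growth} we have $\delta_a(U^n_t)>r$. By Lemma \ref{return}, geodesics from $U^n_L$ to $U^n_t$ do not visit $a$, so $(U^n_t)$ winds around $a$.
\end{proof}

\begin{lemma}\label{wall}
Let $a$ be a pivot of a star in $Y$ with centre $c$.
\begin{enumerate}
\item We have $\delta_a(\phi P)\le D$ for all $P\in X_{c\cup\partial Y}$.
\item Let $b$ be a curve and $r$ a number such that, for every $t$, we have $\delta_b(U^n_t)\le r$ for almost all $n$. Then $b\neq a$ and $b$ does not cross $a$.
\item Pivots of stars in two elementary subsurfaces with disjoint interiors are distinct and do not cross.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $P$ as base, and choose $t$ such that $(U^n_t)$ winds around $a$. There are $n$ and $n'\ge n+M$ such that geodesics from $\phi P$ to $U^n_t$ and to $U^{n'}_t$ both visit $a$. Apply Lemma \ref{return}, with $w=2C$, to their union.

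(2) Choose $t$ as in \eqref{pivot}. Then $b\ne a$, and shortest paths from $U^n_t$ to $X'_b$ do not visit $a$. Use (W1) and (W2).

(3) Choose a base common to both stars. All vertices of the second star lie in the set $X_{c\cup\partial Y}$ of the first, so (1) and (2) apply.
\end{proof}

\subsection{The location of the pivots}
We now rule out that the image of a chain travels away to infinity in the surface.

\begin{lemma}\label{local}
Let $c$ be an interior curve of an elementary subsurface $Y$, let $P\in X_{c\cup\partial Y}$ and put $Q=\phi P$. There is $r$ such that all but finitely many $b\in Q$ have the following property: $\delta_b(\phi P')\le r$ whenever $P'$ is obtained from $P$ by replacing $c$ with the last curve of a chain in $Y$ starting at $c$.
\end{lemma}

\begin{proof}
Let $r_1$ be a large number, to be chosen in terms of $C$, and put $t=t(r_1)$. The implied constants below do not depend on $r_1$. For each $b\in Q$ choose a star in $Y(Q,b)$ with centre $b$ and base $Q$. Let $p_b$ be a pivot of this star for the map $\psi$, as given by Proposition \ref{exist}.

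By Lemma \ref{wall}(1) we have $\delta_{p_b}(P)\le D+C$. If $p_b\in P$, put $E_b=\{p_b\}$. Otherwise a shortest path from $P$ to $X_{p_b}$ has a single cluster, which we call $E_b$. If $b,b'$ are distinct and non-adjacent, then $p_b,p_{b'}$ are distinct and do not cross, by Lemma \ref{wall}(3). Every infinite subset of $Q$ contains infinitely many pairwise non-adjacent curves, whereas a subsurface of finite type contains no infinite multicurve. So for all but finitely many $b$, the set $E_b$ is at distance more than $t+2C+2$ from $c$.

Fix such a $b$, put $p=p_b$, and denote by $Q^n_j$ the vertices of its star. Take a geodesic from $P$ to $\psi Q^n_t$; its length is at most $t+2C$. Call a cluster \emph{inner} if it meets $c\cup\partial Y$, and \emph{outer} otherwise. Let $V^n\in X_{c\cup\partial Y}$ be the result of performing only the outer moves, and let $u$ be their almost constant number.

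The inner clusters are disjoint from $E_b$ and not adjacent to it. So the result of performing only the inner moves is within $D+C$ of $X_p$. It is also within $u$ of $\psi Q^n_t$, and $\delta_p(\psi Q^n_t)>r_1$ for almost all $n$. Therefore $u\ge r_1-D-C$.

The vertex $V^n$ lies on a geodesic from $P$ to $\psi Q^n_t$, at distance $u$ from $P$. So $\phi V^n$ lies on a path of length at most $t+5C$ from $Q$ to $Q^n_t$. By Lemma \ref{thin}(2) there is $v=u+O(1)$ such that
\begin{equation}\label{near}
d(\phi V^n,Q^n_v)=O(1)\quad\text{for almost all }n.
\end{equation}
For large $r_1$ we have $v\geq1$, and then the sequence $Q^n_v=T_b^nQ^0_v$ winds around $b$.

Let $P'$ be obtained from a chain of length $L$, and suppose that $\delta_b(\phi P')>u+C$. Let $W^n$ be obtained from $V^n$ by the same replacement of $c$. Then $d(P',W^n)\le u$, so geodesics from $\phi P'$ to $\phi W^n$ do not visit $b$. Hence $(\phi W^n)$ does not wind around $b$. By (W1) we can fix $n$ such that a path of length $L+O(1)$ from $Q^n_v$ to $\phi W^n$ visits $b$. Bending it gives $d(Q^j_v,\phi W^n)\le L+O(1)$ for all $j$. By \eqref{near},
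\[d(V^j,W^n)\le L+O(1)\quad\text{for almost all }j.\]
Apply Lemma \ref{thin}(2) to the reversed chain, starting at $W^n$. It shows that almost all $V^j$ are within $O(1)$ of a single vertex. But $d(Q^j_v,Q^{j'}_v)=2v$ when $|j-j'|\ge M$, which contradicts \eqref{near} if $r_1$ is large enough. Thus $\delta_b(\phi P')\le u+C\le t+3C$.
\end{proof}

\begin{proposition}\label{many}
Let $c$ be an interior curve of an elementary subsurface $Y$. There are distinct curves $a_0,a_1,\dots$ of $S'$, each a pivot of a star in $Y$, such that
\[\delta_{a_i}(\phi P)=O(i+1)\quad\text{for all }P\in X_{c\cup\partial Y}.\]
Moreover, two of these curves cross.
\end{proposition}

\begin{proof}
Fix $P\in X_{c\cup\partial Y}$. Put $r=201(3C+4D)$ and $t_i=i\,t(r)$. We construct a chain $(c_j)$ with $c_0=c$ by induction. Once it is defined up to $c_{t_i}$, take a star with centre $c_{t_i}$ and base $P_{t_i}$. If $i>0$, we take the star whose leg of index $0$ begins with $c_{t_i},c_{t_i-1}$, so that each leg of index $n\ge M$ continues our chain. Let $a_i$ be a pivot given by Proposition \ref{exist}. Extend the chain up to $c_{t_{i+1}}$ along such a leg, chosen so that $\delta_{a_i}(\phi P_{t_{i+1}})>r$.

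Every vertex of $X_{c\cup\partial Y}$ is within $t_i$ of $X_{c_{t_i}\cup\partial Y}$. So the stated bound follows from Lemma \ref{wall}(1).

Suppose that $a_i=a_j$ with $i<j$. Then $\phi P_{t_i}$ and $\phi P_{t_j}$ are within $D$ of $X'_{a_i}$. So they are joined by a path of length at most $t_j-t_i+2C+4D$ which visits $a_i$ both before and after passing through $\phi P_{t_{i+1}}$. Lemma \ref{return} gives $\delta_{a_i}(\phi P_{t_{i+1}})\le r$, a contradiction.

Finally, by Lemmas \ref{local} and \ref{wall}(2), all but finitely many curves of $\phi P$ are distinct from all the $a_i$ and cross none of them. So the $a_i$ lie in one subsurface of finite type. As there are infinitely many of them, two of them cross.
\end{proof}

\section{Subsurfaces of finite type}\label{finite}

We keep the notation of section \ref{pivots}.

\subsection{The correspondence between subsurfaces}

\begin{proposition}\label{corr}
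There is a bijection $\Sigma\mapsto\Sigma'$ between the full subsurfaces of $S$ and those of $S'$, characterized by $\phi(X^\Sigma)\approx X'^{\,\Sigma'}$. This bijection and its inverse preserve inclusions and elementary subsurfaces. Moreover:
\begin{enumerate}
\item if $Y$ is full and elementary, then two of the curves $a_0,\dots,a_5$ of Proposition \ref{many} fill $Y'$;
\item if $\Sigma$ is filled by two overlapping full elementary subsurfaces $Y_1,Y_2$, then $Y_1',Y_2'$ fill a subsurface $\Omega$, and $\Sigma'=\widehat\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{full}(2), the condition $\phi(X^\Sigma)\approx X'^{\,\Sigma'}$ determines $\Sigma'$ and respects inclusions. So it is enough to construct $\Sigma'$; the same construction for $\psi$ gives the inverse.

Let $Y$ be full and elementary. Two crossing curves $a_i,a_j$ from Proposition \ref{many} fill a subsurface $Z$, and $\phi(X^Y)\prec X'^{\,Z}$ by Lemma \ref{full}(3). Choose a full elementary subsurface $Y'\subseteq\widehat Z$. Then $\phi(X^Y)\prec X'^{\,Y'}$. In the same way there is a full elementary $Y''$ with $\psi(X'^{\,Y'})\prec X^{Y''}$. Hence $X^Y\prec X^{Y''}$, so $Y''\subseteq Y$ and therefore $Y''=Y$. This shows that $\phi(X^Y)\approx X'^{\,Y'}$.

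For any choice of $c$, we now have $X'^{\,Y'}\prec X'_{a_i}$ for all $i$. So all the $a_i$ lie in $Y'$. At most four of them are peripheral, and (1) follows. By (1) and Lemma \ref{wall}(3), the map $Y\mapsto Y'$ and its inverse preserve disjointness of interiors.

If $\Sigma$ is full and not elementary, choose $Y_1,Y_2$ as in (2), by Lemma \ref{full}(4). Then $Y_1'$ and $Y_2'$ overlap, so they fill a connected subsurface $\Omega$. We have $\phi(X^\Sigma)\prec X'^{\,Y_i'}$ and $\psi(X'^{\,\Omega})\prec X^{Y_i}$ for $i=1,2$. By Lemma \ref{full}(3), it follows that $\phi(X^\Sigma)\prec X'^{\,\Omega}$ and $\psi(X'^{\,\Omega})\prec X^\Sigma$. So we can take $\Sigma'=\widehat\Omega$.
\end{proof}

\subsection{The induced quasi-isometries}

\begin{proposition}\label{induced}
Let $\Sigma$ be full and not elementary. There are a quasi-isometry $\phi_\Sigma:\PG(\Sigma)\to\PG(\Sigma')$ and a number $r$ such that, for every $R\in\PG(\Sigma)$, the set $\phi(X(R))$ lies within $r$ of the fibre $X'(\phi_\Sigma R)$.
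\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\Sigma$ and $\phi$, independently of $R$. The mapping classes supported in $\Sigma$ preserve fullness and have finitely many orbits on $\PG(\Sigma)$. So for each $R$ we can find overlapping full elementary subsurfaces $Y_1,Y_2$ filling $\Sigma$, and interior curves $c_i$ of $Y_i$, such that $X(R)$ lies within bounded distance of each $X_{c_i\cup\partial Y_i}$.

By Propositions \ref{many} and \ref{corr}, there are four curves $a$ which fill a subsurface $\Omega$ with $\widehat\Omega=\Sigma'$, and whose functions $\delta_a$ are bounded on $\phi(X(R))$. These curves do not cross $\partial\Sigma'\subseteq\partial\Omega$, and every curve crossing $\partial\Sigma'$ crosses one of them. By Lemma \ref{span}, each vertex of $\phi(X(R))$ is within bounded distance of a vertex of $X'_{\partial\Sigma'}$.

Every subsurface $Z\subseteq\Sigma'$ is cut by one of the four curves, since $\Sigma'\setminus\Omega$ consists of annuli and thrice-punctured spheres. By (P1), the vertices of $X'_{\partial\Sigma'}$ just found are at bounded $d_Z$-distance from each other, uniformly in $Z$. By (P4), their restrictions to $\Sigma'$ form a set of bounded diameter in $\PG(\Sigma')$. Let $\phi_\Sigma R$ be one of these restrictions. Then $\phi(X(R))$ lies within bounded distance of $X'(\phi_\Sigma R)$.

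The same construction for $\psi$ gives a map $\psi_{\Sigma'}$. By (P1) and (P4), if two fibres of $\Sigma$, or of $\Sigma'$, contain vertices at bounded distance, then the corresponding decompositions are at bounded distance in $\PG(\Sigma)$, or in $\PG(\Sigma')$. It follows that $\phi_\Sigma$ and $\psi_{\Sigma'}$ are coarsely Lipschitz and coarsely inverse to each other.
\end{proof}

We shall use the following published results.
\begin{itemize}
\item Bowditch \cite{Bo}: there is $\xi_0$ such that every quasi-isometry between the pants graphs of two connected orientable surfaces of finite type, both of complexity at least $\xi_0$, is at bounded distance from the map induced by a homeomorphism of their interiors.
\item Bavard--Dowdall--Rafi \cite[Theorem 1.3]{BDR} and Hern\'andez Hern\'andez--Morales--Valdez \cite{HMV1}: every bijection from the curves of $S$ to the curves of $S'$ which preserves crossing in both directions is induced by a homeomorphism. By \cite{HMV2}, a homeomorphism of $S$ which fixes all curves is isotopic to the identity.
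\end{itemize}

Call a full subsurface $\Sigma$ \emph{large} if $\Sigma$ and $\Sigma'$ both have complexity at least $\max\{\xi_0,2\}$. By Proposition \ref{corr}, all full subsurfaces containing a suitable fixed one are large.

\begin{proposition}\label{homeo}
There is a homeomorphism $f:S\to S'$ with the following property. For every large $\Sigma$ there is $r$ such that, for all $R\in\PG(\Sigma)$ and $A\in X(R)$, the vertex $\phi A$ is within $r$ of a vertex containing $f(R)$.
\end{proposition}

\begin{proof}
For large $\Sigma$, Bowditch's theorem allows us to replace $\phi_\Sigma$ in Proposition \ref{induced} by the map induced by a homeomorphism $f_\Sigma$. We show that $f_{\Sigma_1}$ and $f_{\Sigma_2}$ agree on the interior curves of $\Sigma_1$ when $\Sigma_1\subseteq\Sigma_2$.

Let $W\subset\Sigma_1$ be elementary. Let $R_1$ run through the pants decompositions of $\Sigma_1$ which do not cut $\partial W$ and agree with a fixed one outside $W$. Extend them all by the same curves, including those of $\partial\Sigma_1$ which are interior to $\Sigma_2$, to decompositions $R_2$ of $\Sigma_2$. Since $X(R_2)\subseteq X(R_1)$, the fibres of $f_{\Sigma_1}R_1$ and $f_{\Sigma_2}R_2$ contain vertices at uniformly bounded distance.

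The decompositions $f_{\Sigma_1}R_1$ have unbounded projection to $f_{\Sigma_1}W$, and hence so do the $f_{\Sigma_2}R_2$. But the latter differ from each other only inside $f_{\Sigma_2}W$, so by (P1) they have bounded projection to any other subsurface. Thus $f_{\Sigma_1}W=f_{\Sigma_2}W$. Each interior curve of $\Sigma_1$ is the unique common interior curve of two distinct elementary subsurfaces of $\Sigma_1$, and the claim follows.

The large subsurfaces $\Sigma$ exhaust $S$, and the corresponding $\Sigma'$ exhaust $S'$. So the $f_\Sigma$ define a bijection on curves which preserves crossing in both directions. Let $f$ be a homeomorphism inducing it.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The constant $r$ of Proposition \ref{homeo} depends on $\Sigma$. To obtain uniform bounds, we use chains which are much longer than $r$.

Let $P\in X$, and let $c^1,\dots,c^k\in P$ be distinct and pairwise non-adjacent. The subsurfaces $Y_i=Y(P,c^i)$ have disjoint interiors. Put $\Gamma=f(\partial Y_1\cup\dots\cup\partial Y_k)$. We claim that
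\begin{equation}\label{final}
\sigma_\Gamma(\phi P)\le603\,C.
\end{equation}

Choose a large $\Sigma$, bounded by curves of $P$, to which all the $c^i$ and all curves of the $\partial Y_i$ are interior. Let $r$ be given by Proposition \ref{homeo}, put $w=C+2r$, and take $L>4w+2r$. In each $Y_i$ choose a chain $(c^i_j)_{-L\le j\le L}$ with $c^i_0=c^i$ and with all coefficients larger than $m(2kL+w+6C+5)$. Let $A^\pm$ be obtained from $P$ by replacing each $c^i$ with $c^i_{\pm L}$.

A geodesic from $\phi P$ to $\phi A^+$ has length at most $kL+C$. Adding at most $r$ moves at each end, we obtain a path from a vertex containing all $f(c^i_0)$ to a vertex containing all $f(c^i_L)$. Apply Lemma \ref{regular} to this path and to the chains $(f(c^i_j))_{0\le j\le L}$. It gives more than $2r$ regular moves in each $f(Y_i)$. At least one of them belongs to the original geodesic, which therefore visits $f(\partial Y_i)$. So this geodesic visits $\Gamma$, and likewise so does a geodesic from $\phi P$ to $\phi A^-$. Their union has length at most $2kL+2C$, and Lemma \ref{return} gives \eqref{final}.

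Every curve of $P$ lies in $\partial Y(P,c)$ for an adjacent curve $c$. The curves of $P$ can be coloured with five colours so that adjacent curves have different colours. Hence any finite subset $\Gamma_0$ of $fP$ is contained in the union of five multicurves satisfying \eqref{final}. By \eqref{tour} we get $\sigma_{\Gamma_0}(\phi P)\le\kappa C$ for a universal constant $\kappa$. Consequently $\mu=fP\setminus\phi P$ has at most $\kappa C$ elements, and $\delta_a(\phi P)\le\kappa C$ for each $a\in\mu$.

By Lemma \ref{span}, a path of length bounded in terms of $C$ joins $\phi P$ to a vertex which contains both $\mu$ and $fP\cap\phi P$. This vertex is $fP$. Thus $fP\in X'$, so that $f(X)=X'$, and $d(\phi P,fP)\le\Delta(C)$. The factor $3$ introduced at the beginning of section \ref{pivots} only affects $\kappa$ and $\Delta$.

If $g$ is another homeomorphism at bounded distance from $\phi$, then $X'_{f(c)}\approx X'_{g(c)}$ for every curve $c$. By Lemma \ref{full}(1), the map $g^{-1}f$ fixes all curves, so $f$ and $g$ are isotopic. \qed

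\subsection{Proof of Theorem \ref{flex}}
Fix $E\in X$, and choose curves $e_1,e_2,\ldots\in E$ at mutual distance at least $3$. The subsurfaces $Y_i=Y(E,e_i)$ are disjoint and have no boundary curve in common. Choose $a_i,b_i$ so that $e_i,a_i,b_i$ is a triangle of the Farey graph of $Y_i$.

Say that $i$ is \emph{active} at $P$ if $P$ contains $\partial Y_i$ and one of $a_i,b_i$. Only finitely many indices are active at a vertex of $X$. Define $\theta P$ by exchanging $a_i$ and $b_i$ for every active $i$. This does not change the set of active indices, so $\theta$ is an involution of $X$.

Let $P$ and $Q$ differ by a move. The two curves involved cross, so there is at most one $i$ such that one of them is an interior or boundary curve of $Y_i$. The exchanges in all other $Y_j$ are the same for $P$ and $Q$, and commute with the move. If there is no such $i$, or if $i$ is active at neither vertex, then $\theta P$ and $\theta Q$ are neighbours. If $i$ is active at both, the move exchanges $a_i$ and $b_i$, and again they are neighbours. If $i$ is active at exactly one, then $d(\theta P,\theta Q)\le2$. So $\theta$ is $2$-Lipschitz and, being an involution, $2$-bi-Lipschitz.

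For every curve $c$, the set $\theta(X_c)$ lies within distance $1$ of $X_c$. Suppose that $\theta$ is at bounded distance from an automorphism. By Theorem \ref{main} this automorphism is induced by a homeomorphism $f$, and $X_{f(c)}\prec X_c$ for all $c$. By Lemma \ref{full}(1) it is the identity. But $\theta$ displaces by $n$ the vertex obtained from $E$ by replacing $e_1,\dots,e_n$ with $a_1,\dots,a_n$. This contradiction proves the first assertion.

For the second, let $S$ be the plane punctured at the points $(j,0)$, $j\geq1$. Let $E$ consist of the round curves which enclose the first $j$ punctures, for $j\ge2$. Let $e_i\in E$ enclose the first $3i$ punctures, and let $a_i$ be the round curve which encloses only the punctures $3i$ and $3i+1$. Let $X$ be the component of $E$, and $X'$ the component of the decomposition obtained by replacing every $e_i$ with $a_i$.

Exchange $e_i$ and $a_i$ whenever one of them is present together with $\partial Y(E,e_i)$. By the argument above, this defines mutually inverse $2$-Lipschitz maps between $X$ and $X'$. A vertex of $X$ has finitely many curves which bound a twice-punctured disc, whereas a vertex of $X'$ has infinitely many. So no homeomorphism sends $X$ to $X'$, and by Theorem \ref{main} these graphs are not roughly isometric. \qed

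\end{document}
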